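\documentclass[aps,pre,onecolumn,showkeys]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\quad$\blacksquare$}

\begin{document}

\title{Chaos on compact manifolds: Nonlinear synchronizations are generically embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves that the synchronization of a fixed nonlinear fading memory system with a dynamical system on a compact $q$-dimensional manifold is not only differentiable but an embedding, for an open and dense set of observations. The state map may be any real analytic submersion with at least $2q+1$ states that satisfies the Kalman rank condition at one equilibrium and the contraction bound already known to give differentiability. The dynamical system is subject only to generic conditions on its periodic points. This establishes the Echo State Network Embedding Conjecture, in its $C^1$ density form, for all analytic activation functions, including the hyperbolic tangent. An explicit example shows that the conjecture is false, in every state dimension, when genericity is understood in the $C^2$ topology.
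\end{abstract}

\keywords{generalized synchronization, Takens embedding, echo state network, reachability, reservoir computing, blender.}

\maketitle

\section{Introduction}

When a stable system is fed with measurements of a chaotic one, its state eventually becomes a function of the position of the latter in phase space. That function is known as a {\it generalized synchronization} (GS) \cite{rulkov,kocarev}. It can be very irregular \cite{hunt}, and conditions that make it smooth can be found in \cite{hps,stark}. Our starting point is the main theorem of Grigoryeva, Hart, and Ortega \cite[Theorem III.1]{gho21}. It states that a $C^2$ state map, driven by $C^1$ observations of a diffeomorphism $\phi$ of a compact manifold, has a $C^1$ synchronization if its contraction constant is smaller than $\min\{1,1/\|T\phi^{-1}\|_\infty\}$. The theorem does not say whether this GS retains any information about $\phi$, and its authors ask for conditions that make it a diffeomorphism onto its image. This is the property that the Takens theorem \cite{takens,huke} provides for delay maps, and it is the one on which attractor reconstruction relies.

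For {\it Echo State Networks} (ESNs) the question is the {\it ESN Embedding Conjecture} of Hart, Hook, and Dawes \cite[Conjecture 2.3.4]{hhd}. They showed that the triples of connectivity matrix, input matrix, and observation that yield an embedding form a nonempty $C^1$-open set, and they identified the density of this set as the missing step.

Later progress has been of two kinds. For {\it linear} state maps, generic embedding was proved in \cite{gho23} when the GS is of class $C^2$ and $\phi$ has finitely many periodic orbits, each with distinct eigenvalues. Observer theory contains related injectivity results for linear filters \cite{brivadis} and, in continuous time and under differential observability, for suitably designed nonlinear ones \cite{pachy}. In another direction, Hart \cite{hart25} obtains embeddings for a {\it generic} state map, under the same conditions on $\phi$. There the state map is perturbed in an infinite-dimensional function space, so nothing follows for a prescribed system or for a finite-dimensional family such as the ESNs of a given size. The recent account in \cite{oishi} reports the conjecture as proved for linear activations.

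Our main statement (Theorem \ref{main}) shows that {\it for a fixed analytic state map that satisfies two rank conditions, the synchronization of \cite{gho21} is an embedding for generic observations}. Only the observation is perturbed, and the contraction bound is not strengthened. The dynamical system may have infinitely many periodic orbits, as every system with a horseshoe does. The theorem holds in each class $C^r$, $r\ge0$, and so strengthens both the continuous and the differentiable conclusions of \cite{gho21}. Its dimension bound cannot be improved for any of the state maps to which it applies.

The density statement left open in \cite{hhd} follows for every analytic activation function and for a generic $C^1$ one (Corollary \ref{esn}). The conjecture itself is phrased with $C^2$ observations, and the choice of topology turns out to be decisive: {\it in the $C^2$ topology the conjecture is false} (Proposition \ref{counter}).

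\section{Definitions and preliminary discussion}

\noindent{\bf The dynamical system.}
Fix an integer $r\ge0$. If $r=0$, then $M$ is a compact metrizable space of finite covering dimension $q$, $\phi$ is a homeomorphism of $M$, and $\kappa:=1$. If $r\ge1$, then $M$ is a smooth compact Riemannian manifold without boundary of dimension $q\ge1$, $\phi\in{\rm Diff}^r(M)$, and $\kappa:=\max\{1,\|T\phi^{-1}\|_\infty\}$. Periods are always minimal periods. We use the following conditions, the second one only for $r\ge1$.
\begin{description}
\item[(P1)] $\phi$ has at most countably many periodic points.
\item[(P2)] If $m$ has period $p$, every complex eigenvalue of $T_m\phi^p$ has geometric multiplicity at most $p$.
\end{description}
Both hold for generic diffeomorphisms. Indeed, (P1) follows from the Kupka--Smale theorem \cite{palis}, while (P2) concerns only orbits of period less than $q$ and holds when their eigenvalues are distinct.

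\head{State maps and generalized synchronizations.}
Let $V\subset\R^N$ be closed and convex and let $Z\subset\R^d$ be open and connected, both nonempty. Let $D_N\supset V$ be open. A {\it state map} is a $C^1$ map $F:D_N\times Z\to\R^N$ with $F(V\times Z)\subset V$. We always assume that
\begin{equation}\label{contraction}
\theta:=L\kappa^r<1,\qquad\text{where}\quad L:=\sup_{V\times Z}\|D_xF\|.
\end{equation}
For $r=0$ and $r=1$ these are the two contraction hypotheses of \cite{gho21}, imposed on an open set of inputs so that the observation can vary.

The observations range over $\Omega:=C^r(M,Z)$, which is an open subset of a separable Banach space. A property is {\it generic} if it holds on a countable intersection of open dense sets. For $\omega\in\Omega$, the map $\Psi(f):=F(f\circ\phi^{-1},\omega)$ is an $L$-contraction of the complete metric space $C^0(M,V)$. Its fixed point
\begin{equation}\label{gs}
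f_\omega=F(f_\omega\circ\phi^{-1},\omega)
\end{equation}
is the GS denoted by $f_{(\phi,\omega,F)}$ in \cite{gho21}.

\head{Reachability.}
Let $A_\omega(m)$ and $B_\omega(m)$ be the values of $D_xF$ and $D_zF$ at $(f_\omega(\phi^{-1}(m)),\omega(m))$. The sensitivity of the present state to the input received $j$ steps earlier is the matrix $P_j(m)\in\Mat_{N,d}$ given by
\begin{equation}\label{P}
P_0:=B_\omega,\qquad P_{j+1}:=A_\omega\,(P_j\circ\phi^{-1}).
\end{equation}
We call $m$ {\it reachable} for $\omega$ if the columns of the matrices $P_j(m)$, $j\ge0$, together span $\R^N$. Our hypotheses on $F$ are two rank conditions that are familiar in control theory and involve neither $\phi$ nor $\omega$.
\begin{description}
\item[(R1)] The matrix $DF=(D_xF,D_zF)$ has rank $N$ at every point of $V\times Z$.
\item[(R2)] There is $(x_*,z_*)\in V\times Z$ with $F(x_*,z_*)=x_*$ at which $A_*:=D_xF$ and $B_*:=D_zF$ form a {\it Kalman pair}, that is,
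\[
{\rm rank}\,(B_*,A_*B_*,\ldots,A_*^{N-1}B_*)=N.
\]
\end{description}
For the constant observation $\omega_*\equiv z_*$ we have $f_{\omega_*}\equiv x_*$ and $P_j=A_*^jB_*$.

\head{Delay operators.}
For $u\in C^r(M,\R^n)$ and $0\le k\le r$, let $|u|_k$ be the supremum of the operator norm of the $k$th covariant derivative of $u$. In particular $|u|_0=\|u\|_\infty$. A linear operator $R$ between two such spaces has {\it leading bound} $\beta$ if there is a constant $c$ such that
\begin{equation}\label{leading}
|Ru|_k\le\beta|u|_k+c\sum_{i<k}|u|_i\qquad\text{for all $u$ and } 0\le k\le r.
\end{equation}
A linear map $\Lambda:C^r(M,\R^d)\to C^r(M,\R^n)$ is a {\it delay operator} with coefficients $a_j\in C^r(M,\Mat_{n,d})$, $j\ge0$, if the remainders
\begin{equation}\label{remainder}
E_th:=\Lambda h-\sum_{j<t}a_j\,(h\circ\phi^{-j})
\end{equation}
have leading bounds $\epsilon_t$ that tend to zero as $t\to\infty$. The series $\sum_ja_j\,(h\circ\phi^{-j})$ then converges uniformly to $\Lambda h$.

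\begin{proposition}\label{regularity}
Let $F$ be a state map that satisfies \eqref{contraction}.
\begin{description}
\item[(i)] If $F$ is of class $C^r$, then so is $f_\omega$ for every $\omega\in\Omega$.
\item[(ii)] If $F$ is of class $C^{r+1}$, then $\Theta:\Omega\to C^r(M,\R^N)$, $\Theta(\omega):=f_\omega$, is continuously differentiable, and $D\Theta(\omega)$ is a delay operator with coefficients $P_j$.
\item[(iii)] Let $r=1$. Suppose that the state maps $F_n$ satisfy \eqref{contraction} with a common bound smaller than one and converge to $F$, with their first derivatives, uniformly on compact sets. If $\omega_n\to\omega$ in $\Omega$, then the GSs of $(F_n,\omega_n)$ converge to $f_\omega$ in $C^1$.
\end{description}
\end{proposition}

Part (i) is a case of the classical $C^r$ section theorem \cite{hps,stark} and is included for completeness. The next lemma is the basic tool of the paper. We say that an operator $\Lambda:C^r(M,\R^d)\to C^r(M,\R^n)$ is {\it onto over} an open set $U\subset M$ if for every $g\in C^r(M,\R^n)$ there is an $h$ with $\Lambda h=g$ on $U$.

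\begin{lemma}\label{onto}
Let $\Lambda$ be a delay operator with coefficients $a_j$. Let $S$ be a finite set of aperiodic points on pairwise distinct orbits, and suppose that for each $m\in S$ the columns of the matrices $a_j(m)$, $j\ge0$, together span $\R^n$. Let $\Pi\subset M$ be a finite invariant set, possibly empty. Then $\Lambda$ is onto over a neighborhood of $S$, and the solutions $h$ can be chosen to vanish on $\Pi$.
\end{lemma}

\begin{lemma}\label{transfer}
Let $G:\Omega\to C^r(M,\R^n)$ be continuously differentiable, with $DG(\omega_0)$ onto over $U$.
\begin{description}
\item[(i)] Every map close enough to $G(\omega_0)$ in $C^r$ agrees on $U$ with $G(\omega)$ for some $\omega\in\Omega$.
\item[(ii)] If $\mathcal D\subset C^r(M,\R^n)$ is dense, then the observations $\omega$ for which $G(\omega)$ agrees on $U$ with an element of $\mathcal D$ are dense in a neighborhood of $\omega_0$.
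\end{description}
\end{lemma}

\section{The main result}

The following theorem is proved in Appendices \ref{app:inj} and \ref{app:imm}.

\begin{theorem}\label{main}
Let $\phi$ satisfy {\rm(P1)}, and let $F$ be a real analytic state map that satisfies \eqref{contraction}, {\rm(R1)}, and {\rm(R2)}.
\begin{description}
\item[(i)] If $r=0$ and $N\ge2q+1$, then $f_\omega$ is a homeomorphism onto its image for generic $\omega\in C^0(M,Z)$.
\item[(ii)] If $r\ge1$, $N\ge2q+1$, and {\rm(P2)} holds, then $f_\omega$ is a $C^r$ embedding for an open and dense set of $\omega\in C^r(M,Z)$.
\item[(iii)] Let $r\ge1$. If $N\le2q$, then $f_\omega$ fails to be injective for a nonempty open set of observations. If $d=1$ and {\rm(P2)} fails, then no $f_\omega$ is an immersion.
\end{description}
In particular, for $r\ge1$ and scalar observations, those that give embeddings are dense if and only if $N\ge2q+1$ and {\rm(P2)} holds.
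\end{theorem}

When $f_\omega$ is an embedding, the readout $\omega\circ\phi\circ f_\omega^{-1}$ that predicts the next observation is well defined and of class $C^r$ on $f_\omega(M)$. Feeding it back into $F$ gives an autonomous system on $f_\omega(M)$ that is $C^r$ conjugate to $\phi$.

The proof has to overcome two obstacles. First, when $r=1$ the derivative $Df_\omega$ need only be continuous, even for smooth data, so the usual application of Sard's theorem on the unit tangent bundle is unavailable. Lemmas \ref{onto} and \ref{transfer} replace it. They show that near a reachable aperiodic point {\it every} small perturbation of the GS is produced exactly by a perturbation of $\omega$, which allows us to pull back the classical embedding theorems. The idea of pulling back Whitney's theorem through an open map appears in \cite{hart25}, where the variable is $F$. With $\omega$ as the variable, we have openness only after restricting the GS to small subsets of $M$. The second obstacle is that the linearization of a nonlinear system may be unreachable along some orbits. Analyticity and (R2) show that this forces a nontrivial equation on the inputs in each sufficiently long time window. Generically, no aperiodic point of a $q$-dimensional space solves the equations of $q+1$ successive windows.

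Neither (R1) nor analyticity can simply be omitted. Take $d=1$, a connected manifold $M$, and a Kalman pair $(A,C)$ with $A$ invertible and $\|A\|\kappa^r<1$. The analytic map $F(x,z)=z(Ax+C)$, with $Z=(-1,1)$, satisfies (R2) at $z_*=1/2$. However, $f_\omega$ vanishes wherever $\omega$ does, so it is not injective if $\omega$ changes sign. Next, let $\eta$ be a smooth nonconstant function that is constant on an open interval. Then $F(x,z)=Ax+C\eta(z)$ satisfies (R1) and (R2), but $f_\omega$ is constant whenever $\omega$ takes its values in that interval.

For a linear map $F(x,z)=Ax+Cz$, both rank conditions hold as soon as $(A,C)$ is a Kalman pair. This is the setting of \cite{gho23}. A small multiple of the lower shift matrix, with $C=e_1$, gives the Takens delay map up to a rescaling of the coordinates. For that particular map it is known that only short periods need to be restricted \cite{huke}, and the analog of part (i) is due to Gutman \cite{gutman}.

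We now turn to the ESNs
\begin{equation}\label{esnmap}
F(x,z)=\sigma(Ax+Cz+\zeta),\qquad V=\R^N,\quad Z=\R^d,
\end{equation}
where $\zeta\in\R^N$ is fixed and $\sigma:\R\to\R$ acts on each component. Set $\mathcal P_r:=\{(A,C)\in\Mat_{N,N}\times\Mat_{N,d}:\|A\|\kappa^r<1\}$. The activations considered in \cite{hhd} form the set $\Sigma:=\{\sigma\in C^1(\R):|\sigma|<1,\ 0<\sigma'<1\}$. We give it the topology of $C^1$ convergence on compact sets.

\begin{corollary}\label{esn}
Let $N\ge2q+1$. Assume {\rm(P1)} and, if $r\ge1$, also {\rm(P2)}. Let $\sigma$ be real analytic with $0<\sigma'\le1$.
\begin{description}
\item[(i)] There is a Lebesgue null set $\mathcal N$, independent of $M$ and $\phi$, such that for every $(A,C)\in\mathcal P_r\setminus\mathcal N$ the GS of \eqref{esnmap} is an embedding for generic $\omega\in C^r(M,\R^d)$. If $\sigma(0)=0$ and $\zeta=0$, this is true for every Kalman pair in $\mathcal P_r$.
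\item[(ii)] For $r=1$, the triples $(A,C,\omega)$ whose GS is a $C^1$ embedding are open and dense in $\mathcal P_1\times C^1(M,\R^d)$. For generic $\omega$, the corresponding pairs $(A,C)$ are open and dense in $\mathcal P_1$.
\item[(iii)] The conclusion of {\rm(ii)} also holds for a generic, not necessarily analytic, $\sigma\in\Sigma$.
\end{description}
\end{corollary}

Part (ii) with $d=1$ is the density statement sought in \cite{hhd}, with (P1) and (P2) as the additional properties of $\phi$ that the conjecture allows. We do not decide that statement for every individual nonanalytic $\sigma$. We also point out the order of the quantifiers in part (i), where the generic set of observations depends on $(A,C)$.

\section{Illustration}

This section shows with an example that the topology in Corollary \ref{esn}(ii) cannot be improved. Let $M=\R^2/(2\pi\mathbb Z)^2$ be the flat torus, and define $\phi_0$ and $\omega_0$ by
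\[
\phi_0^{-1}=\begin{pmatrix}34&21\\21&13\end{pmatrix}=\begin{pmatrix}2&1\\1&1\end{pmatrix}^4,\qquad \omega_0(m_1,m_2)=\sin m_1 .
\]
The matrix is symmetric with eigenvalues $\mu^{\pm1}$, where $\mu=(47+21\sqrt5)/2>46$, so $\kappa=\mu$. The diffeomorphisms near $\phi_0$ are Anosov, and hence satisfy (P1) and (P2).

\begin{proposition}\label{counter}
For every $N\ge1$ there are $A_0\in\Mat_{N,N}$, $C_0\in\R^N$, and a neighborhood of $(\phi_0,\omega_0,A_0,C_0)$ in
\[
{\rm Diff}^2(M)\times C^2(M,\R)\times\Mat_{N,N}\times\R^N
\]
throughout which $\|A\|\kappa<1$, $(A,C)$ is a Kalman pair, and the continuously differentiable GS of $F(x,z)=\tanh(Ax+Cz)$ is not an immersion.
\end{proposition}

The conjecture is therefore false for $C^2$-generic observations, and it is not rescued by a larger network or by a generic condition on $\phi$. For $N\ge5$, Corollary \ref{esn} shows that each of these synchronizations becomes an embedding after an arbitrarily $C^1$-small change of $\omega$, although no sufficiently $C^2$-small change has that effect. The same corollary with $r=2$ shows that $C^2$ genericity is recovered under the stronger bound $\|A\|\kappa^2<1$.

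The example works because backward iteration stretches a curve in the stable direction of $\phi$ until it sees a full period of $\omega$. At each step one can then select a subarc on which one more component of the derivative of the GS is almost cancelled. This is the covering mechanism of the blenders of Bonatti and D\'{\i}az \cite{bonatti}, which was applied to tangent directions in \cite{barrientos} to produce robust tangencies of large codimension. Appendix \ref{app:counter} gives a direct proof.

\appendix

\section{Proof of Proposition \ref{regularity}}

We first record three rules for leading bounds.
\begin{description}
\item[(L1)] Leading bounds add under sums of operators and multiply under compositions.
\item[(L2)] If $a$ is a matrix function of class $C^r$ and $j\in\mathbb Z$, then $u\mapsto a\,(u\circ\phi^j)$ has leading bound $\|a\|_\infty\max\{1,\|T\phi^j\|_\infty\}^r$, to be read as $\|a\|_\infty$ when $r=0$.
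\item[(L3)] If $R$ maps a space into itself and has leading bound $\beta<1$, then $I-R$ is invertible and its inverse has leading bound $1/(1-\beta)$.
\end{description}
Rule (L1) is immediate from \eqref{leading}. For (L2), the only term of $\nabla^k(a\,(u\circ\phi^j))$ that contains $k$ derivatives of $u$ is $a\,\nabla^ku(T\phi^j\cdot,\ldots,T\phi^j\cdot)$. The remaining terms are linear in the lower derivatives of $u$, with bounded coefficients. For (L3) we use weighted norms, as in \cite{gho21}. If $0<\delta\le1$, the norm of $R$ with respect to $\sum_k\delta^k|u|_k$ is at most $\beta+cr\delta$. This is less than one for small $\delta$, so $I-R$ is invertible. If $u=g+Ru$, then $(1-\beta)|u|_k\le|g|_k+c\sum_{i<k}|u|_i$, and induction on $k$ gives the bound for the inverse.

By (L1) and (L2), sums of delay operators are delay operators. Moreover, if $\Lambda$ has coefficients $a_j$, $b$ is a $C^r$ matrix function, and $k\ge0$, then $h\mapsto b\,((\Lambda h)\circ\phi^{-k})$ is a delay operator. Its coefficients are $0$ for $j<k$ and $b\,(a_{j-k}\circ\phi^{-k})$ for $j\ge k$.

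\head{(i)} Let $r\ge1$. On continuous $\R^N$-valued one-forms define
\[
(\mathcal TX)(m):=A_\omega(m)\,X(\phi^{-1}(m))\,T_m\phi^{-1}.
\]
Since $\|\mathcal T\|\le\theta$, the equation $X=\mathcal TX+B_\omega D\omega$ has a unique continuous solution. The iterates $f_n:=\Psi^n(f_0)$ of a constant $f_0\in V$ are of class $C^1$ and converge uniformly to $f_\omega$. They satisfy $Df_{n+1}=\mathcal T_nDf_n+B_nD\omega$, where $\mathcal T_n$ and $B_n$ are defined with $f_n$ in place of $f_\omega$. We have $\|\mathcal T_n\|\le\theta$, $\mathcal T_n\to\mathcal T$ in norm, and $B_n\to B_\omega$ uniformly. Hence
\[
\|Df_{n+1}-X\|_\infty\le\theta\|Df_n-X\|_\infty+o(1).
\]
It follows that $Df_n\to X$ uniformly, so $f_\omega$ is of class $C^1$ and
\begin{equation}\label{Df}
Df_\omega=\mathcal TDf_\omega+B_\omega D\omega .
\end{equation}
Suppose that $f_\omega$ is of class $C^k$ with $1\le k<r$. Then the coefficients of \eqref{Df} are of class $C^k$. As in (L2), $\mathcal T$ has leading bound $L\kappa^{k+1}\le\theta$ on $C^k$ one-forms. By the argument for (L3), the equation has a $C^k$ solution, which must be $Df_\omega$. Thus $f_\omega$ is of class $C^{k+1}$.

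\head{(ii)} Composition on the left with a $C^{r+1}$ map is continuously differentiable on spaces of $C^r$ functions, and its derivative is computed pointwise (the omega lemma \cite{amr}). Hence $\Phi(f,\omega):=f-F(f\circ\phi^{-1},\omega)$ is of class $C^1$ on $C^r(M,D_N)\times\Omega$. Its derivative in $f$ at $(f_\omega,\omega)$ is $I-\mathcal A$, where $\mathcal Au:=A_\omega\,(u\circ\phi^{-1})$ has leading bound $\theta$. By (L3), the implicit function theorem gives a $C^1$ branch of zeros of $\Phi$ through $(f_\omega,\omega)$. The same theorem applied in $C^0(M,D_N)$ shows that the zeros are locally unique in the uniform norm. The fixed point of the uniform contraction $\Psi$ depends continuously on $\omega$ in that norm, so the branch coincides with $\Theta$. Consequently,
\[
D\Theta(\omega)h=(I-\mathcal A)^{-1}(B_\omega h)=\sum_{j<t}P_j\,(h\circ\phi^{-j})+\mathcal A^t(I-\mathcal A)^{-1}(B_\omega h).
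\]
The last term has leading bound $\theta^t\|B_\omega\|_\infty/(1-\theta)$, which tends to zero.

\head{(iii)} Now let $f_n,\Psi_n,\mathcal T_n,B_n$ be the objects associated with $(F_n,\omega_n)$, and let $\theta'<1$ be the common bound. Then $(1-\theta')\|f_n-f_\omega\|_\infty\le\|\Psi_n(f_\omega)-f_\omega\|_\infty\to0$. Therefore $\mathcal T_n\to\mathcal T$ and $B_n\to B_\omega$, and \eqref{Df} yields
\[
(1-\theta')\|Df_n-Df_\omega\|_\infty\le\|(\mathcal T_n-\mathcal T)Df_\omega\|_\infty+\|B_nD\omega_n-B_\omega D\omega\|_\infty\to0.\quad\blacksquare
\]

\section{Proof of Lemma \ref{onto}}

Choose $\ell$ such that $\sum_{i<\ell}a_ia_i^\top$ is invertible on $S$. Multiplying $a_j^\top(\sum_{i<\ell}a_ia_i^\top)^{-1}$ by a cutoff function, we obtain $b_j\in C^r(M,\Mat_{d,n})$, $j<\ell$, with $\sum_{j<\ell}a_jb_j=I$ on a neighborhood $U_0$ of $S$. For $\chi\in C^r(M,[0,1])$ define $Q:C^r(M,\R^n)\to C^r(M,\R^d)$ by
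\[
Qu:=\sum_{i<\ell}(\chi\,b_i\,u)\circ\phi^i .
\]
By (L1) and (L2), $Q$ has a leading bound $\beta$ that {\it does not depend on} $\chi$, because the derivatives of $\chi$ affect only the constant $c$ in \eqref{leading}. We can therefore fix $t\ge\ell$ with $\epsilon_t\beta<1$ before choosing $\chi$.

The points $\phi^k(m)$, with $m\in S$ and $|k|<t$, are distinct and do not lie in $\Pi$. Hence there is an open set $U_1$ such that $S\subset U_1\subset U_0\setminus\Pi$ and $\phi^k(U_1)\cap U_1=\emptyset$ for $0<|k|<t$. Take $\chi$ supported in $U_1$ and equal to one on an open neighborhood $U$ of $S$. For $m\in U$ and $0\le j<t$, only the index $i=j$ can contribute to
\[
(Qu)(\phi^{-j}(m))=\sum_{i<\ell}(\chi\,b_i\,u)(\phi^{i-j}(m)).
\]
The sum is thus $b_j(m)u(m)$ if $j<\ell$, and zero otherwise. By \eqref{remainder},
\[
\Lambda Qu=u+E_tQu\qquad\text{on }U.
\]
The operator $E_tQ$ has leading bound $\epsilon_t\beta<1$, so $I+E_tQ$ is invertible on $C^r(M,\R^n)$ by (L3). Given $g$, the function $h:=Q(I+E_tQ)^{-1}g$ satisfies $\Lambda h=g$ on $U$. It vanishes on $\Pi$ because $\Pi$ is invariant and $\chi$ vanishes there.\done

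\section{Proof of Lemma \ref{transfer}}

Let $\rho$ be the projection of $C^r(M,\R^n)$ onto its quotient by the closed subspace of maps that vanish on $U$. The derivative of $\rho\circ G$ at $\omega_0$ is surjective. Surjective operators between Banach spaces form an open set, so the derivative is surjective throughout an open neighborhood $\mathcal O$ of $\omega_0$. By the theorem of Graves \cite{graves}, a $C^1$ map between Banach spaces with surjective derivative at a point sends neighborhoods of that point onto neighborhoods of its image. Thus $\rho\circ G$ is an open map on $\mathcal O$, which proves (i). Part (ii) follows because $\rho(\mathcal D)$ is dense and the preimage of a dense set under an open map is dense.\done

\section{Genericity of injective synchronizations}\label{app:inj}

In this appendix $r\ge0$ is arbitrary, $\phi$ and $F$ satisfy the hypotheses of Theorem \ref{main}, and $N\ge2q+1$. We use two classical facts about $C^r(M,\R^n)$.
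\begin{description}
\item[(D1)] If $n>q$, the maps without zeros are dense. For $r=0$ see \cite[Chapter VI]{hw}. For $r\ge1$ the image of a map is a null set, so it suffices to add a small constant.
\item[(D2)] If $n>2q$, the embeddings are dense. This is the Menger--N\"obeling theorem for $r=0$ \cite[Chapter V]{hw}. For $r\ge1$ it is Whitney's theorem, and the embeddings are then also open \cite[Chapter 2]{hirsch}.
\end{description}

Let $Y$ be either $M$ or the complement of the diagonal in $M\times M$, and let $\mathcal B\subset\Omega\times Y$ be closed. We call $(\omega_0,y_0)\in\mathcal B$ {\it removable} if there are an open neighborhood $\mathcal O$ of $\omega_0$ and a compact neighborhood $K$ of $y_0$ such that $\{\omega\}\times K$ misses $\mathcal B$ for a dense set of $\omega\in\mathcal O$.

\begin{lemma}\label{baire}
For generic $\omega$, the set $\mathcal B$ has no removable point of the form $(\omega,y)$.
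\end{lemma}

\noindent{\bf Proof.} For $\mathcal O$ and $K$ as above, the projection of $\mathcal B\cap(\mathcal O\times K)$ to $\mathcal O$ is relatively closed, because $K$ is compact. It has empty interior, so it is nowhere dense. Since $\Omega\times Y$ is second countable, countably many of the sets $\mathcal O\times{\rm int}\,K$ cover all the removable points.\done

\medskip
For a $C^1$ map $G:\Omega\to C^r(M,\R^n)$, consider the closed set $\mathcal Z(G):=\{(\omega,m):G(\omega)(m)=0\}$. Lemma \ref{transfer}(ii) and (D1) give the following criterion.
\begin{description}
\item[(Z)] If $n>q$, $(\omega_0,m_0)\in\mathcal Z(G)$, and $DG(\omega_0)$ is onto over a neighborhood of $m_0$, then $(\omega_0,m_0)$ is a removable point of $\mathcal Z(G)$.
\end{description}

We also need the iterated state maps, defined by $F_1:=F$ and
\[
F_\ell(x,z_0,\ldots,z_{\ell-1}):=F(F_{\ell-1}(x,z_1,\ldots,z_{\ell-1}),z_0).
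\]
They are analytic on a neighborhood of $V\times Z^\ell$. Put $W_\ell(\omega):=(f_\omega\circ\phi^{-\ell},\omega,\omega\circ\phi^{-1},\ldots,\omega\circ\phi^{1-\ell})$. By \eqref{gs}, \eqref{P}, and the chain rule,
\begin{equation}\label{window}
f_\omega=F_\ell\circ W_\ell(\omega),\qquad P_j=(D_{z_j}F_\ell)\circ W_\ell(\omega)\quad(j<\ell).
\end{equation}

\begin{proposition}\label{reach}
For generic $\omega$, every aperiodic point is reachable.
\end{proposition}

\noindent{\bf Proof.} Let $\Delta_\ell:=\det(D_zF_\ell\,D_zF_\ell^\top)$, where $D_z$ is the derivative with respect to all $\ell$ inputs. Suppose that $m_0$ is aperiodic and not reachable for $\omega_0$. By \eqref{P} and (R1), if $\phi^{-1}(m)$ is reachable then so is $m$. Hence no point of the backward orbit of $m_0$ is reachable. By \eqref{window}, for every $\ell$ the function $\Delta_\ell$ vanishes at the points
\[
w_k:=W_\ell(\omega_0)(\phi^{-k\ell}(m_0)),\qquad k=0,\ldots,q.
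\]

For $x\in V$ we have $\|F_\ell(x,z_*,\ldots,z_*)-x_*\|\le L^\ell\|x-x_*\|$. Thus, for each fixed $j$, the matrix $D_{z_j}F_\ell(x,z_*,\ldots,z_*)$ tends to $A_*^jB_*$ as $\ell\to\infty$, uniformly for $x$ in the compact set $f_{\omega_0}(M)$. By (R2), we can fix $\ell$ so that $\Delta_\ell(x,z_*,\ldots,z_*)\ne0$ for all these $x$. Each function $\Delta_\ell(x,\cdot)$ is then analytic and not identically zero on the connected set $Z^\ell$, so its zeros have finite order. Consequently, there are partial derivatives $H_k=\partial_z^{\alpha_k}\Delta_\ell$, possibly of order zero, such that
\begin{equation}\label{simple}
H_k(w_k)=0,\qquad D_zH_k(w_k)\ne0,\qquad k=0,\ldots,q.
\end{equation}

Define $G:\Omega\to C^r(M,\R^{q+1})$ by its components $G_k(\omega):=H_k\circ W_\ell(\omega)\circ\phi^{-k\ell}$. Then $(\omega_0,m_0)\in\mathcal Z(G)$. By Proposition \ref{regularity}(ii) and the omega lemma, $G$ is of class $C^1$ and
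\[
DG_k(\omega_0)h=\sum_{j<\ell}D_{z_j}H_k\;(h\circ\phi^{-k\ell-j})+D_xH_k\;\big((D\Theta(\omega_0)h)\circ\phi^{-(k+1)\ell}\big),
\]
with the derivatives of $H_k$ evaluated along $W_\ell(\omega_0)\circ\phi^{-k\ell}$. So $DG(\omega_0)$ is a delay operator. Place its coefficients at $m_0$ side by side and group them in blocks of $\ell$ consecutive delays. Row $k$ of the resulting matrix vanishes in the blocks $0,\ldots,k-1$ and equals $D_zH_k(w_k)$ in block $k$. By \eqref{simple}, the $q+1$ rows are independent. Lemma \ref{onto} and (Z) show that $(\omega_0,m_0)$ is a removable point of $\mathcal Z(G)$.

The maps $G$ that arise in this way are indexed by $(\ell,\alpha_0,\ldots,\alpha_q)$, so there are countably many. The claim follows by applying Lemma \ref{baire} to each of them.\done

\begin{proposition}\label{injective}
For generic $\omega$, the map $f_\omega$ is injective.
\end{proposition}

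\noindent{\bf Proof.} We divide the pairs $m\ne m'$ into four classes and show that a generic $f_\omega$ separates all the pairs in each class. For the first three classes, by Proposition \ref{reach} and Lemma \ref{baire}, it is enough to prove the following: if all aperiodic points are reachable for $\omega_0$ and $f_{\omega_0}(m)=f_{\omega_0}(m')$, then one of countably many fixed closed sets has a removable point over $\omega_0$.

\head{1. Two aperiodic points on distinct orbits.} By Lemma \ref{onto} with $S=\{m,m'\}$, the operator $D\Theta(\omega_0)$ is onto over a neighborhood $U$ of both points. By Lemma \ref{transfer}(ii) and (D2), $f_\omega$ is injective on $U$ for a dense set of $\omega$ near $\omega_0$. Hence $(\omega_0,(m,m'))$ is a removable point of $\{(\omega,(a,b)):a\ne b,\ f_\omega(a)=f_\omega(b)\}$.

\head{2. Two points on the same aperiodic orbit.} We may assume that $m'=\phi^{-k}(m)$ with $k\ge1$. Put $G(\omega):=f_\omega-f_\omega\circ\phi^{-k}$. Then $DG(\omega_0)$ is a delay operator, and its coefficient of index $j+k$ at $m$ is
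\[
P_{j+k}(m)-P_j(m')=\big[A_{\omega_0}(m)\cdots A_{\omega_0}(\phi^{1-k}(m))-I\big]P_j(m').
\]
The matrix in brackets is invertible, since the product has norm at most $L^k<1$. As $m'$ is reachable, the columns of these coefficients span $\R^N$. By Lemma \ref{onto} and (Z), $(\omega_0,m)$ is a removable point of $\mathcal Z(G)$. There is one map $G$ for each $k$.

\head{3. An aperiodic point $m$ and a periodic point $m'$.} Put $G(\omega):=f_\omega-f_\omega(m')$, and let $\Pi$ be the orbit of $m'$. If $h$ vanishes on $\Pi$, then $(D\Theta(\omega_0)h)(m')=0$, and so $DG(\omega_0)h=D\Theta(\omega_0)h$. By Lemma \ref{onto} applied to $D\Theta(\omega_0)$, the operator $DG(\omega_0)$ is onto over a neighborhood of $m$, and (Z) applies. By (P1), there are countably many such maps $G$.

\head{4. Two periodic points.} By (P1), it suffices to treat a single pair. For $\mathbf z\in Z^p$, let $x_p(\mathbf z)$ be the fixed point in $V$ of the contraction $F_p(\cdot,\mathbf z)$. It depends continuously on $\mathbf z$, and hence analytically by the implicit function theorem. By \eqref{window}, at a point of period $p$ the value of $f_\omega$ is $x_p$ evaluated at the observations along the orbit.

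Let $\Pi$ be the union of the orbits of $m$ and $m'$. Then $f_\omega(m)-f_\omega(m')=g(\omega|_\Pi)$ for an analytic map $g$ on the connected set $Z^\Pi$. The map $\omega\mapsto\omega|_\Pi$ is continuous and open. It is therefore enough to show that $g\not\equiv0$, since the zero set of $g$ is then nowhere dense.

Let $p$ be the period of $m'$. Choose $e\in\R^d$ with $B_*e\ne0$, and choose $h$ equal to $e$ at $m'$ and to zero on the rest of $\Pi$. Then
\[
(D\Theta(\omega_*)h)(m')=\sum_{i\ge0}A_*^{ip}B_*e=(I-A_*^p)^{-1}B_*e=:y\ne0 .
\]
The value $(D\Theta(\omega_*)h)(m)$ is zero if the orbits are distinct, and it is $A_*^ky$ if $m'=\phi^{-k}(m)$ with $0<k<p$. Since $\|A_*\|<1$, it differs from $y$ in both cases. Hence $g$ is not constant.\done

\medskip
A continuous injection of a compact space into $\R^N$ is a homeomorphism onto its image. This proves Theorem \ref{main}(i).

\section{Genericity of immersive synchronizations}\label{app:imm}

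From now on $r\ge1$. Let $m$ have period $p$, and put
\[
J:=T_m\phi^{-p},\qquad z_j:=\omega(\phi^{-j}(m)),\qquad \xi_j:=D(\omega\circ\phi^{-j})(m)\qquad(0\le j<p).
\]
Thus $\mathbf z\in Z^p$ and $\xi\in\Xi:=\mathcal L(T_mM,\R^d)^p$. Differentiating \eqref{window} shows that $X=Df_\omega(m)$ solves the linear equation $X=(D_xF_p)XJ+\sum_j(D_{z_j}F_p)\xi_j$, where the derivatives of $F_p$ are evaluated at $(x_p(\mathbf z),\mathbf z)$. Since $\|D_xF_p\|\|J\|\le(L\kappa)^p<1$, the equation is uniquely solvable. Its solution is therefore analytic in $(\mathbf z,\xi)$, and it is given by
\begin{equation}\label{periodic}
X(\mathbf z,\xi)=\sum_{i\ge0}\sum_{j<p}(D_xF_p)^i(D_{z_j}F_p)\,\xi_jJ^i .
\end{equation}

\begin{lemma}\label{algebra}
Assume {\rm(R2)}, {\rm(P2)}, and $N\ge q$. Then $X_\xi:=X((z_*,\ldots,z_*),\xi)$ is injective for almost every $\xi\in\Xi$.
\end{lemma}

\noindent{\bf Proof.} By \eqref{periodic}, $X_\xi=\sum_{i\ge0}\sum_{j<p}A_*^{ip+j}B_*\xi_jJ^i$. Let $v\in T_mM$ be a unit vector, and let $\nu(t)=\sum_{l=0}^sc_lt^{s-l}$, with $c_0=1$, be the real monic polynomial of least degree such that $\nu(J)v=0$. Set
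\[
v_k:=\sum_{l=0}^{\min\{k,s\}}c_lJ^{k-l}v .
\]
For $k\ge s$ we have $v_k=J^{k-s}\nu(J)v=0$. The vectors $v_0,\ldots,v_{s-1}$ are independent, because $v,\ldots,J^{s-1}v$ are. Collecting powers of $A_*$ gives
\[
\Big(\sum_{l=0}^sc_lA_*^{lp}\Big)X_\xi v=\sum_{k<s}\sum_{j<p}A_*^{kp+j}B_*\,\xi_jv_k .
\]
The $ps$ vectors $\xi_jv_k\in\R^d$ can be prescribed freely. Hence the rank of the linear map $\xi\mapsto X_\xi v$ is at least the dimension of $\sum_{i<ps}{\rm Im}(A_*^iB_*)$. The spaces $\sum_{i<n}{\rm Im}(A_*^iB_*)$ increase strictly with $n$ until they become stationary, and by (R2) they are then equal to $\R^N$. So the rank is at least $n_0:=\min\{N,ps\}$.

The polynomial $\nu$ divides the minimal polynomial of $J$, so only finitely many occur. The unit vectors with a given $\nu$ form an open subset $Y_\nu$ of the unit sphere of $\ker\nu(J)$. Over $\mathbb C$, the operator $\nu(J)$ is a product of $s$ factors $J-\lambda I$, each with kernel of dimension at most $p$ by (P2). Hence $\dim Y_\nu<\min\{q,ps\}\le n_0$. By the rank estimate, the set $\{(v,\xi)\in Y_\nu\times\Xi:X_\xi v=0\}$ is locally contained in submanifolds of codimension $n_0$. These have dimension less than $\dim\Xi$, so the projection of the set to $\Xi$ is null.\done

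\head{Proof of Theorem \ref{main}(ii).} Consider the closed set $\mathcal B:=\{(\omega,m):Df_\omega(m)\text{ is not injective}\}$. Let $m_0$ be aperiodic and reachable for $\omega_0$. By Lemmas \ref{onto} and \ref{transfer} and by (D2), there is a neighborhood of $m_0$ on which $f_\omega$ is an immersion for a dense set of $\omega$ near $\omega_0$. So $(\omega_0,m_0)$ is removable if it lies in $\mathcal B$. By Proposition \ref{reach} and Lemma \ref{baire}, a generic $f_\omega$ is immersive at every aperiodic point.

Now fix a periodic point $m$. By Lemma \ref{algebra}, some $q\times q$ minor of $X(\mathbf z,\xi)$ is a nonzero analytic function on the connected set $Z^p\times\Xi$, so its zero set is nowhere dense. The map $\omega\mapsto(\mathbf z,\xi)$ is the restriction to $\Omega$ of a continuous linear surjection, and hence it is open. Thus $Df_\omega(m)$ is injective for an open and dense set of $\omega$.

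By (P1) and Proposition \ref{injective}, a generic $f_\omega$ is an injective immersion of the compact manifold $M$, and therefore an embedding. Such observations are dense by Baire's theorem. They form an open set because $\Theta$ is continuous and the embeddings are open.\done

\head{Proof of Theorem \ref{main}(iii).} Let $N\le2q$. Since $M$ is uncountable, (P1) provides aperiodic points $m,m'$ on distinct orbits. Both are reachable for $\omega_*$ by (R2). Choose a smooth $g:M\to\R^N$ with $g(m)=g(m')=0$ and ${\rm Im}\,Dg(m)+{\rm Im}\,Dg(m')=\R^N$. By Lemmas \ref{onto} and \ref{transfer}(i), for small $\epsilon>0$ there is an $\omega$ with $f_\omega=x_*+\epsilon g$ near $m$ and $m'$. The map $(a,b)\mapsto f_\omega(a)-f_\omega(b)$ vanishes at $(m,m')$ and is a submersion there. Every $C^1$-close map has a zero near $(m,m')$, so injectivity fails for all observations near $\omega$.

Finally, let $d=1$ and suppose that (P2) fails at $m$. Then $J$ has a complex eigenspace of dimension greater than $p$. For any $\omega$, this eigenspace contains a vector $v\ne0$ annihilated by the $p$ linear forms $\xi_j$. By \eqref{periodic}, $Df_\omega(m)$ annihilates the real and imaginary parts of $v$.\done

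\section{Proof of Corollary \ref{esn}}

\noindent{\bf (i)} Since $L\le\|A\|$, condition \eqref{contraction} holds on $\mathcal P_r$. Take $z_*=0$. For $\|A\|<1$, the solution of $x_*=\sigma(Ax_*+\zeta)$ is analytic in $A$. We have $A_*=D_*A$ and $B_*=D_*C$, where $D_*:={\rm diag}\,\sigma'(Ax_*+\zeta)$ has positive diagonal entries. The function
\[
(A,C)\longmapsto\det\sum_{j<N}A_*^jB_*(A_*^jB_*)^\top
\]
is analytic on the connected set $\{\|A\|<1\}$. To see that it is not identically zero, we use the shift network of \cite{hhd}: if $A$ is half the lower shift matrix and the first column of $C$ is $e_1$, then the first column of $A_*^jB_*$ is a positive multiple of $e_{j+1}$ for $j<N$. The zero set $\mathcal N$ is therefore null, and (R2) holds outside it.

The columns of all the matrices $A_*^jB_*$ lie in the range of $(A_*,B_*)=D_*(A,C)$. So (R2) implies that the matrix $(A,C)$ has rank $N$. At any point, $DF$ is the product of an invertible diagonal matrix and $(A,C)$, which gives (R1). Theorem \ref{main} now applies. If $\sigma(0)=0$ and $\zeta=0$, then $x_*=0$ and $D_*=\sigma'(0)I$, so (R2) holds for every Kalman pair.

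\head{(ii)} The set $\mathcal E$ of embedding triples is open by Proposition \ref{regularity}(iii) and dense by part (i). For each nonempty set $O$ in a countable base of $\mathcal P_1$, the projection of $\mathcal E\cap(O\times\Omega)$ to $\Omega$ is open and dense. Any $\omega$ in all these projections has the stated property.

\head{(iii)} The set $\Sigma$ is a $G_\delta$ in the Fr\'echet space $C^1(\R)$, so it is a Baire space. Convolution with narrow Gaussians shows that its analytic elements are dense. Let $O$ be a nonempty set in a countable base of $\mathcal P_1\times\Omega$. The activations for which $O$ contains an embedding triple form an open subset of $\Sigma$ by Proposition \ref{regularity}(iii), and a dense one by part (ii). For $\sigma$ in all these subsets the embedding triples are open and dense, and the rest of (ii) follows as before.\done

\section{Proof of Proposition \ref{counter}}\label{app:counter}

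Let $\Gamma$ be the cyclic permutation matrix with $\Gamma^{-1}(y^1,\ldots,y^N)=(y^2,\ldots,y^N,y^1)$. Put $\gamma:=2^{1/N}$ and fix $\beta\in(1/\gamma,1)$. In the next lemma, $|\cdot|$ denotes the maximum norm and its operator norm.

\begin{lemma}\label{zero}
There is an $\epsilon>0$ with the following property. For $n\ge0$, let $\lambda_n$ be a $C^1$ diffeomorphism of $\R$ with $\lambda_n'\ge40$. Let $K_n:\R\to\Mat_{N,N}$ and $g_n:\R\to\R^N$ be $C^1$ maps such that $K_n(s)-\beta\Gamma$, $g_n(s)-e_1\cos s$, and the derivatives of these differences are bounded by $\epsilon$. If the maps $u_n:\R\to\R^N$ are bounded uniformly in $n$ and satisfy
\begin{equation}\label{recursion}
u_n=K_n\,(u_{n+1}\circ\lambda_n)+g_n,
\end{equation}
then $u_0$ has a zero.
\end{lemma}

\noindent{\bf Proof.} Take $\epsilon<\min\{1/4,1-\beta\}$ so small that $|K_n^{-1}|\le2$ and $|(K_n^{-1})'|\le1$. Define $C^1$ maps by
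\[
y_0:=0,\qquad p_n:=y_n-g_n,\qquad y_{n+1}\circ\lambda_n:=K_n^{-1}p_n .
\]
Then \eqref{recursion} becomes
\begin{equation}\label{telescope}
u_n-y_n=K_n\,\big((u_{n+1}-y_{n+1})\circ\lambda_n\big).
\end{equation}
Consider the box $\mathcal Q:=\{y:|y^k|\le\gamma^{N-k+1}/3,\ 1\le k\le N\}$, which lies in $[-2/3,2/3]^N$. We construct closed intervals $I_n$ of length $2\pi$ such that $I_{n+1}\subset\lambda_n(I_n)$ and
\[
y_n\in\mathcal Q,\qquad|y_n'|\le1/2\qquad\text{on }I_n.
\]

Start with $I_0=[0,2\pi]$, and suppose that $I_n$ is given. On $I_n$ we have $|p_n|\le2$ and $|p_n'|\le2$. The first component of $g_n$ takes values above $2/3$ and below $-2/3$ there, so $p_n^1(s_n)=0$ for some $s_n\in I_n$. Choose an interval $I_{n+1}\subset\lambda_n(I_n)$ of length $2\pi$ that contains $\lambda_n(s_n)$. The interval $\lambda_n^{-1}(I_{n+1})$ has length at most $2\pi/40$, so on it
\[
|p_n^1|\le\pi/10<1/3,\qquad|p_n^k|\le\gamma^{N-k+1}/3+\epsilon\quad(k\ge2).
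\]
Thus $\Gamma^{-1}p_n$ is within $\epsilon$ of $\gamma^{-1}\mathcal Q$, and $K_n^{-1}p_n$ is within $O(\epsilon)$ of $(\beta\gamma)^{-1}\mathcal Q$. The latter is a compact subset of the interior of $\mathcal Q$, since $\beta\gamma>1$. For $\epsilon$ small, independently of $n$, we get $y_{n+1}\in\mathcal Q$ on $I_{n+1}$. Moreover, $|y_{n+1}'|\le(2+4)/40<1/2$ there, which completes the induction.

The compact intervals $(\lambda_{n-1}\circ\cdots\circ\lambda_0)^{-1}(I_n)$ are nested, so they have a common point $s$. Iterating \eqref{telescope} gives $|u_0(s)|\le(\beta+\epsilon)^n(\sup|u_n|+1)$ for every $n$. Hence $u_0(s)=0$.\done

\head{Almost straight curves.} The eigenvector of $\phi_0^{-1}$ for $\mu$ is $(1,a)$, where $a=(\sqrt5-1)/2$ and $34+21a=\mu$. For small $\eta>0$, call a $C^2$ curve $c(s)=(s,w(s))$, $s\in\R$, {\it $\eta$-straight} if $|w'-a|\le\eta$ and $|w''|\le\eta$. Let $\psi$ be a lift of $\phi^{-1}$ to $\R^2$. For $\phi$ near $\phi_0$ we can write $\psi\circ c=\tilde c\circ\lambda$, with $\tilde c(s)=(s,\tilde w(s))$ and
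\begin{align*}
\lambda'&=34+21w'+o(1),&\lambda''&=21w''+o(1),\\
\tilde w'\circ\lambda&=\frac{21+13w'}{34+21w'}+o(1),&\tilde w''\circ\lambda&=\frac{w''}{(34+21w')^3}+o(1).
\end{align*}
The errors tend to zero as $\phi\to\phi_0$ in $C^2$, uniformly in $s$ and $c$. The function $t\mapsto(21+13t)/(34+21t)$ fixes $a$ and has derivative $\mu^{-2}$ there. Hence, for each small $\eta$ and all $\phi$ sufficiently close to $\phi_0$, the curve $\tilde c$ is again $\eta$-straight and $|\lambda'-\mu|,|\lambda''|\le22\eta$. Starting from $c_0(s):=(s,as)$, we obtain $\eta$-straight curves $c_n$ with $\psi\circ c_n=c_{n+1}\circ\lambda_n$.

\head{The network.} Put $A_0:=(\beta/\mu)\Gamma$ and write $C=\tau\tilde C$ with $\tau>0$. Let $(\phi,\omega,A,\tilde C)$ range over a small neighborhood of $(\phi_0,\omega_0,A_0,e_1)$. Then $(A,C)$ is a Kalman pair, and $\|A\|\kappa$ stays close to $\beta<1$. By Proposition \ref{regularity}, the GS $f$ is of class $C^1$. From \eqref{gs}, \eqref{Df}, and $|\tanh t|\le|t|$ we get
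\[
\|f\|_\infty\le\frac{\|C\|\|\omega\|_\infty}{1-\|A\|},\qquad\|Df\|_\infty\le\frac{\|C\|\|D\omega\|_\infty}{1-\|A\|\kappa}.
\]
Both bounds are $O(\tau)$, uniformly on the neighborhood. The curves $x_n:=f\circ c_n$ satisfy $x_n=\tanh(A\,(x_{n+1}\circ\lambda_n)+C\,(\omega\circ c_n))$. Differentiating, we find that the uniformly bounded maps $u_n:=x_n'/\tau$ satisfy \eqref{recursion} with
\[
K_n=\lambda_n'D_nA,\qquad g_n=D_n\tilde C\,(\omega\circ c_n)',\qquad D_n:=I-({\rm diag}\,x_n)^2 .
\]
Here $D_n-I$ and $D_n'$ are $O(\tau^2)$, and $(\omega_0\circ c_n)'(s)=\cos s$. The first two derivatives of $(\omega-\omega_0)\circ c_n$ are bounded by a fixed multiple of $\|\omega-\omega_0\|_{C^2}$.

Fix $\tau$ and $\eta$ small enough, and then shrink the neighborhood. The hypotheses of Lemma \ref{zero} now hold for all $n$ at every point of the neighborhood. Hence $Df(c_0(s))\,c_0'(s)=0$ for some $s$, and $f$ is not an immersion. This proves the proposition with $C_0:=\tau e_1$.\done

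\end{document}
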